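\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{define}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}

\title[Visible actions and smooth geodesics]
{Visible actions and smooth geodesics in spaces of invariant K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

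\begin{document}

\begin{abstract}
We examine the geodesic equation for K\"ahler metrics and its relation to visible actions.
For a compact group acting on a compact K\"ahler manifold, we prove that
any two invariant K\"ahler metrics in the given class are joined by a smooth geodesic
if and only if the principal orbits are coisotropic.
For Hamiltonian actions of connected groups, Guan's theorem on toric manifolds
therefore extends to all spherical manifolds and to no others.
The geodesics are induced from linear actions on tangent spaces.
As corollaries, we obtain flat convex coordinates on the space of invariant metrics
and a new characterization of spherical nilpotent orbits.
\end{abstract}

\maketitle

\section{Introduction}

This paper connects two subjects: the regularity problem for geodesics of K\"ahler metrics,
posed by S.~K.~Donaldson \cite{Do99}, and the visible actions of T.~Kobayashi \cite{Ko}.
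For Hamiltonian actions, the outcome is
\begin{center}
``smooth invariant geodesics $=$ spherical manifolds''.
\end{center}

Let $(M,J,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$.
A function $\phi\in C^\infty(M,\R)$ is a \textit{K\"ahler potential} if
$\omega_\phi:=\omega+dd^c\phi>0$.
Mabuchi \cite{Ma} equipped the space of potentials with the Riemannian metric
$\|\dot\phi\|^2=\int_M\dot\phi^2\omega_\phi^n$.
By a \textit{smooth geodesic} we mean a function $\phi\in C^\infty([0,1]\times M)$
such that every $\phi_t$ is a K\"ahler potential and
\begin{equation}\label{eq:geodesic}
\ddot\phi_t=|d\dot\phi_t|_t^2,
\end{equation}
the norm being that of $\omega_{\phi_t}$.
This is a homogeneous complex Monge--Amp\`ere equation \cite{Se,Do99}.
Donaldson asked whether any two potentials are joined by a smooth geodesic.
Weak solutions of class $C^{1,1}$ always exist \cite{Ch,CTW},
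but Lempert and Vivas \cite{LV} found that smooth ones may not.
Darvas \cite{Da} proved that this failure occurs on every $M$ of positive dimension,
and Hu \cite{Hu} discovered an obstruction in jets of higher order.

Symmetry can change the answer.
Let a compact Lie group $K$ act on $M$, preserving $J$ and $\omega$.
We write $\cA:=C^\infty(M,\R)^K$, and $\cH^K$ for the set of K\"ahler potentials in $\cA$.
Our problem is to decide when the following holds:
\begin{equation}
\text{any two elements of $\cH^K$ are joined by a smooth geodesic.}
\tag{G}\label{G}
\end{equation}
Guan \cite{Gu} proved \eqref{G} for toric manifolds, where the Legendre transform
linearizes \eqref{eq:geodesic}; see also \cite{GC} for certain manifolds of cohomogeneity one.
Invariant metrics admit a similar description by convex functions on
reductive varieties \cite{AK} and on horosymmetric varieties \cite{De}.
Donaldson \cite[Section 4.1]{Do08} traced the special features of toric geometry to the condition
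\begin{equation}
\{f,f'\}=0\quad\text{for all }f,f'\in\cA,
\tag{P}\label{P}
\end{equation}
and singled out the manifolds satisfying it as the natural extension of the toric class.
Every smooth projective spherical variety satisfies \eqref{P}.
In that generality the description by convex functions is not available,
and, as far as we know, \eqref{G} has remained open.

We use visibility in the following global form.
The $K$-action is \textit{strongly visible} if there are a dense invariant open set $D\subset M$,
a real submanifold $S\subset D$, an anti-holomorphic involution $\sigma$ of $M$
and an automorphism $\widetilde\sigma$ of $K$ with
\begin{gather}
D=K\cdot S,\qquad \sigma|_S=\operatorname{id}_S,\tag{V}\label{V}\\
\sigma(k\cdot p)=\widetilde\sigma(k)\cdot\sigma(p)\qquad(k\in K,\ p\in M).\tag{C}\label{C}
\end{gather}
Then $\sigma$ maps each orbit in $D$ to itself.
Sasaki \cite{Sa} constructed such data for spherical nilpotent orbits,
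and Tanaka \cite{Ta} proved Kobayashi's local form of visibility for all smooth spherical varieties.
Our first result is:

\begin{Theorem}\label{thm:visible}
If the $K$-action is strongly visible and $\sigma^*[\omega]=-[\omega]$ in $H^2(M,\R)$,
then \eqref{G} holds.
\end{Theorem}

The plan of the proof resembles that of \cite{Sa}.
There, a property of a non-linear action is established for the linear action on one fiber,
and an induction theorem carries it to the whole manifold.
Here the fiber is the tangent space at a point $m$ of a principal orbit.
The involution $\sigma$ yields \eqref{P}, and \eqref{P} turns $\cA$ into a commuting family of operators
$A_h(m)\in\mathfrak{sp}(T_mM)$, $h\in\cA$.
The linear property that we need is a convexity of the Siegel domain
along the complex one-parameter group of $A_h(m)$ (Definition \ref{def:convex}).
The induction theorem reads:

\begin{Theorem}\label{thm:induction}
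Assume \eqref{P}. If $A_h(m)$ is convex for every $h\in\cA$ and every principal point $m$,
then \eqref{G} holds.
\end{Theorem}

No analysis of the singular orbits is required:
a Cauchy integral extends the solution smoothly across all of them at once.
The linear statement is obtained from an $\mathfrak{sl}_2$-triple and the three lines theorem:

\begin{Theorem}\label{thm:linear}
Under \eqref{P}, every $A_h(m)$ is convex.
\end{Theorem}

Theorem \ref{thm:visible} will follow from Theorems \ref{thm:induction} and \ref{thm:linear}.
We also prove the converse:

\begin{Theorem}\label{thm:converse}
If \eqref{P} fails, then every $C^\infty$-neighborhood of $0$ in $\cH^K$
contains a potential that is not joined to $0$ by a smooth geodesic.
\end{Theorem}

Combining these theorems with \cite{Br,HW}, we arrive at:

\begin{Corollary}\label{cor:equivalent}
The following three conditions are equivalent:
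\begin{enumerate}
\item[(i)] Any two elements of $\cH^K$ are joined by a smooth geodesic.
\item[(ii)] The $K$-invariant functions Poisson commute.
\item[(iii)] The principal $K$-orbits are coisotropic.
\end{enumerate}
If $K$ is connected and the action is Hamiltonian, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $M$ is spherical, that is, a Borel subgroup of $K_\C$ has an open orbit in $M$.
\end{enumerate}
\end{Corollary}

The equivalence of (ii) and (iii) is elementary, and that of (ii) and (iv) is due to
Brion \cite{Br} and Huckleberry--Wurzbacher \cite{HW}.
The new part is the equivalence of (i) and (ii).
\[
\text{(iv)}\ \overset{\text{\cite{Br,HW}}}{\Longleftrightarrow}\ \text{(ii)}\quad
\begin{array}{c}
\xrightarrow{\ \text{Theorems \ref{thm:induction}, \ref{thm:linear}}\ }\\[-3pt]
\xleftarrow[\quad\ \text{Theorem \ref{thm:converse}}\quad\ ]{}
\end{array}\quad\text{(i)}
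\]

Two ideas come from earlier work.
The view of a geodesic as a Hamiltonian flow in imaginary time goes back to
Semmes \cite{Se} and Donaldson \cite{Do99}; see \cite{MN} for the real analytic case.
The use of a hyperbolic critical point to obstruct smoothness is due to Hu \cite{Hu},
and for trivial $K$ the failure of \eqref{G} is the result of \cite{Da,Hu}.

Section \ref{sec:prelim} collects basic facts on geodesics and on the Siegel domain.
Section \ref{sec:linear} derives \eqref{P} from visibility and proves Theorem \ref{thm:linear}.
Section \ref{sec:induction} contains the induction theorem,
and Section \ref{sec:converse} the proof of Theorem \ref{thm:converse}.
The corollaries are given in Section \ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moser isotopy}\label{subsec:moser}

Our conventions are $g(v,w)=\omega(v,Jw)$, $d^cf=-df\circ J$, $X_f=J\nabla f$ and $\{f,f'\}=X_ff'$.
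Then $\iota_{X_f}\omega=-df$, so that $X_f$ depends only on $\omega$,
and $\cL_{\nabla f}\,\omega=dd^cf$.

Let $\phi_t$ be a smooth path of K\"ahler potentials with $\phi_0=0$.
Its \textit{Moser isotopy} $F_t$ is generated by $-\nabla_t\dot\phi_t$,
the gradient being taken for $\omega_{\phi_t}$.
It satisfies $F_t^*\omega_{\phi_t}=\omega$. We put
\[
h_t:=\dot\phi_t\circ F_t,\qquad J_t:=F_t^*J.
\]
Since $F_t\colon(M,J_t,\omega)\to(M,J,\omega_{\phi_t})$ is an isomorphism of K\"ahler manifolds,
\begin{equation}\label{eq:moser}
\dot F_t=dF_t(J_tX_{h_t}),\qquad
\dot J_t=\cL_{J_tX_{h_t}}J_t=J_t\,\cL_{X_{h_t}}J_t.
\end{equation}
The last equality expresses the vanishing of the Nijenhuis tensor.
Moreover, $\dot h_t=(\ddot\phi_t-|d\dot\phi_t|_t^2)\circ F_t$.
Thus the path is a geodesic exactly when $h_t$ does not depend on $t$.

If the path lies in $\cH^K$, then $F_t$ commutes with $K$.
Applying this to the path $t\psi$, we see that $(M,\omega)$ and $(M,\omega_\psi)$
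are equivariantly symplectomorphic for every $\psi\in\cH^K$.

\subsection{Comparison along leaves}

Let $\Sigma:=\{z=s+it:s\in\R,\ 0\le t\le1\}$.
A smooth path $\chi_t$ of K\"ahler potentials is a function on $\Sigma\times M$
which does not depend on $s$. On this product we set $\Omega_\chi:=\omega+dd^c\chi$.
For $V\in TM$,
\begin{equation}\label{eq:Omega}
\Omega_\chi\bigl(\partial_t+V,J(\partial_t+V)\bigr)=\ddot\chi_t+2\,d\dot\chi_t(V)+|V|_t^2.
\end{equation}
Hence $\Omega_\chi\ge0$ if and only if $\ddot\chi_t\ge|d\dot\chi_t|_t^2$.
We then call $\chi$ a \textit{subgeodesic}.

\begin{lemma}\label{lem:comparison}
Let $\phi$ be a smooth geodesic with $\phi_0=0$, Moser isotopy $F_t$ and $h=\dot\phi_0$.
For a subgeodesic $\chi$, the function $v_t:=(\chi_t-\phi_t)\circ F_t$ satisfies
\begin{equation}\label{eq:subharmonic}
(\partial_t^2+X_h^2)\,v\ge0.
\end{equation}
If $\chi_t\le\phi_t$ for $t=0,1$, then the same is true for all $t$.
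\end{lemma}

\begin{proof}
Let $\Phi_s$ be the flow of $X_h$, and let $p\in M$.
The map $z\mapsto F_t(\Phi_s(p))$ has $s$-derivative $J\nabla_t\dot\phi_t$
and $t$-derivative $-\nabla_t\dot\phi_t$, so it is holomorphic.
By \eqref{eq:Omega}, the form $\Omega_\phi$ vanishes on its graph.
Therefore $dd^c(\chi-\phi)=\Omega_\chi\ge0$ on the graph,
which means that $v_t(\Phi_s(p))$ is subharmonic on $\Sigma$.
This is \eqref{eq:subharmonic}.
The last assertion is the maximum principle for bounded subharmonic functions on a strip.
\end{proof}

In particular, a smooth geodesic is determined by its end points,
and it is $K$-invariant whenever they are.

\subsection{Siegel domain}\label{subsec:siegel}

Let $(W,\omega)$ be a real symplectic vector space.
To a compatible complex structure $I$ we attach the Lagrangian subspace
$\Lambda(I):=\ker(I+i)$ of $W_\C$.
These subspaces form an open set $\fD$ in the complex Lagrangian Grassmannian.

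Fix a compatible $I_0$ as a base point.
The Lagrangian subspaces transverse to $\overline{\Lambda(I_0)}$ are the graphs of the symmetric
linear maps $B\colon\Lambda(I_0)\to\overline{\Lambda(I_0)}$.
In this chart,
\[
\fD=\{\|B\|<1\},\qquad\overline{\fD}=\{\|B\|\le1\},
\]
for the operator norm defined by $I_0$. The coordinate of $\Lambda(I)$ is
\begin{equation}\label{eq:cayley}
B(I)=(I_0+I)^{-1}(I_0-I)|_{\Lambda(I_0)},\qquad\text{and}\quad\|(I_0+I)^{-1}\|\le1.
\end{equation}
The bound holds because $I_0+I=I_0(1-I_0I)$, and $-I_0I$ is symmetric and positive.

\begin{lemma}\label{lem:ode}
Let $I_t$ be a smooth path of compatible complex structures, and let $A_t\in\mathfrak{sp}(W)$.
Then $\dot I_t=I_t[A_t,I_t]$ if and only if $\Lambda(I_t)$ is an integral curve
of the vector field defined by $iA_t$ on the Grassmannian.
\end{lemma}

\begin{proof}
For a smooth section $v$ of $\Lambda(I_t)$, we have
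$\dot Iv=-(I+i)\dot v$ and $I[A,I]v=-i(I+i)Av$.
These agree exactly when $\dot v-iAv\in\Lambda(I_t)$.
A real operator is determined by its restriction to $\Lambda(I_t)$, whence the assertion.
\end{proof}

\begin{define}\label{def:convex}
An element $A\in\mathfrak{sp}(W)$ is \textit{convex} if
\[
\Lambda\in\fD,\quad e^{iA}\Lambda\in\fD
\quad\Longrightarrow\quad e^{zA}\Lambda\in\overline{\fD}\ \text{ for all }z\in\Sigma.
\]
\end{define}

\section{Visible actions and linearized flows}\label{sec:linear}

\subsection{Anti-holomorphic involution}

\begin{lemma}\label{lem:visible}
Under the assumptions of Theorem \ref{thm:visible}, we have $\sigma^*\omega=-\omega$, and \eqref{P} holds.
\end{lemma}

\begin{proof}
By \eqref{V} and \eqref{C}, the involution $\sigma$ preserves each orbit in the dense set $D$.
Hence $f\circ\sigma=f$ for all $f\in\cA$.

The real $(1,1)$-form $\alpha:=\omega+\sigma^*\omega$ is exact, and it is $K$-invariant by \eqref{C}.
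The $dd^c$-lemma and averaging give $f\in\cA$ with $\alpha=dd^cf$.
As $\sigma$ is anti-holomorphic, $\sigma^*\alpha=-dd^c(f\circ\sigma)=-\alpha$.
But $\sigma^*\alpha=\alpha$ by definition, so $\alpha=0$.

Now let $f,f'\in\cA$. Their bracket belongs to $\cA$, and so
\[
\{f,f'\}=\{f,f'\}\circ\sigma=-\{f\circ\sigma,f'\circ\sigma\}=-\{f,f'\}.\qedhere
\]
\end{proof}

\subsection{Linear action at a principal point}\label{subsec:principal}

Let $\fk$ be the Lie algebra of vector fields generated by the action,
with a $K$-invariant inner product.
We denote by $\fk_m$ the subalgebra of fields vanishing at $m$.
The \textit{principal points}, namely the points of principal orbits, form a dense open subset of $M$.
At such a point the isotropy group acts trivially on the normal space of the orbit.
By the slice theorem, it follows that
\begin{equation}\label{eq:conormal}
\text{the covectors $df(m)$, $f\in\cA$, span the annihilator of $T:=T_m(K\cdot m)$.}
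\end{equation}

Assume \eqref{P}, and fix a principal point $m$.
For $h\in\cA$, we have $X_h(m)\in T$ by \eqref{eq:conormal}.
Thus there is a unique $\xi_h=\xi_h(m)\in\fk_m^\perp$ such that $Y_h:=X_h-\xi_h$ vanishes at $m$.
We define $A_h=A_h(m)\in\operatorname{End}(T_mM)$ by
\[
A_hv:=[Y_h,\widetilde v\,](m),
\]
where $\widetilde v$ is any vector field extending $v$.
Since $Y_h$ preserves $\omega$, the operator $A_h$ lies in $\mathfrak{sp}(T_mM)$.
Both $\xi_h$ and $A_h$ depend linearly on the $2$-jet of $h$ at $m$, and they do not involve $J$.

\begin{lemma}\label{lem:A}
Let $h,h'\in\cA$.
\begin{enumerate}
\item[(a)] If $I$ is a $K$-invariant section of $\operatorname{End}(TM)$, then $(\cL_{X_h}I)_m=[A_h,I_m]$.
\item[(b)] $[\xi_h,\xi_{h'}]=0$ and $[A_h,A_{h'}]=0$.
\item[(c)] All eigenvalues of $A_h$ belong to $i\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\cL_{X_h}I=\cL_{Y_h}I$ and
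$(\cL_{Y_h}I)\widetilde v=[Y_h,I\widetilde v\,]-I[Y_h,\widetilde v\,]$.
It remains to evaluate at $m$.

(b) The fields $X_h$ and $X_{h'}$ commute with each other by \eqref{P}, and they commute with $\fk$.
Hence $[Y_h,Y_{h'}]=[\xi_h,\xi_{h'}]$.
The left side vanishes at $m$, so $[\xi_h,\xi_{h'}]\in\fk_m$.
By its uniqueness, $\xi_{h'}$ is fixed by the isotropy group. For $\eta\in\fk_m$ this gives
\[
\langle[\xi_h,\xi_{h'}],\eta\rangle=\langle\xi_h,[\xi_{h'},\eta]\rangle=0.
\]
Therefore $[\xi_h,\xi_{h'}]=0$.
Then $[Y_h,Y_{h'}]=0$, and the Jacobi identity yields $[A_h,A_{h'}]=0$.

(c) For $f\in\cA$ we have $Y_hf=0$, whence $df(A_hv)=0$ for all $v$.
So the image of $A_h$ lies in $T$ by \eqref{eq:conormal}.
For $\eta\in\fk$ we have $A_h(\eta(m))=-[\xi_h,\eta](m)$.
Thus $A_h|_T$ is induced by the skew-symmetric operator $-\operatorname{ad}\xi_h$ on $\fk$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}

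In view of Lemma \ref{lem:A}\,(c), the theorem is a consequence of:

\begin{proposition}\label{prop:convex}
Every $A\in\mathfrak{sp}(W)$ with eigenvalues in $i\R$ is convex.
\end{proposition}

\begin{proof}
Let $\Lambda$ and $e^{iA}\Lambda$ be in $\fD$.

Suppose first that $A$ is semisimple.
Then $\exp(\R A)$ has compact closure, so $A$ commutes with some compatible $I_0$.
We take $I_0$ as the base point.
If $B$ is the coordinate of $\Lambda$, that of $e^{zA}\Lambda$ is the entire function
$B(z)=e^{zA}Be^{-zA}$.
Since $e^{sA}$ is unitary for real $s$, the norm $\|B(z)\|$ depends only on $\operatorname{Im}z$.
In particular it is bounded on $\Sigma$, and the three lines theorem gives
\[
\|B(z)\|\le\max\{\|B(0)\|,\|B(i)\|\}<1\qquad(z\in\Sigma).
\]

In general, write the Jordan decomposition $A=A_{\mathrm{ss}}+E$, with $E\neq0$ nilpotent.
The Jacobson--Morozov theorem, applied in the reductive centralizer of $A_{\mathrm{ss}}$,
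provides an $\mathfrak{sl}_2$-triple $\{H,E,E'\}$ commuting with $A_{\mathrm{ss}}$.
For $\varepsilon>0$, the element $E-\varepsilon E'$ is conjugate to $\sqrt\varepsilon(E-E')$.
Hence $A_\varepsilon:=A_{\mathrm{ss}}+E-\varepsilon E'$ is semisimple with eigenvalues in $i\R$.
As $\fD$ is open, $e^{iA_\varepsilon}\Lambda\in\fD$ for small $\varepsilon$.
By the first case, $e^{zA_\varepsilon}\Lambda\in\fD$ for all $z\in\Sigma$.
Letting $\varepsilon\to0$, we obtain $e^{zA}\Lambda\in\overline{\fD}$.
\end{proof}

\section{Induction theorem of smooth geodesics}\label{sec:induction}

This section proves Theorem \ref{thm:induction}, whose assumptions are in force throughout.
They concern only $\omega$ and the action.
By the last observation in Section \ref{subsec:moser}, they hold as well for $\omega_\psi$, $\psi\in\cH^K$.
It is therefore enough to join $0$ to a given $\psi\in\cH^K$.

Take any smooth path $\phi_t$ in $\cH^K$ from $0$ to $\psi$, for instance $t\psi$.
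With the notation of Section \ref{subsec:moser}, we define
\begin{equation}\label{eq:h}
h:=\int_0^1h_t\,dt\in\cA.
\end{equation}
This function will be the initial velocity of the geodesic.

\begin{lemma}\label{lem:path}
At every principal point $m$,
\[
\Lambda(J_1)_m=e^{iA_h(m)}\Lambda(J)_m,\qquad F_1(m)=\exp\bigl(J\xi_h(m)\bigr)(m).
\]
The end point $\psi$ is determined by $h$.
\end{lemma}

\begin{proof}
By \eqref{eq:moser} and Lemma \ref{lem:A}\,(a), we have $\dot J_t=J_t[A_{h_t},J_t]$ at $m$.
The operators $A_{h_t}$ commute, so the first formula follows from Lemma \ref{lem:ode}.

Since $F_t$ is equivariant and $X_{h_t}(m)$ is the value of $\xi_{h_t}$ at $m$,
equation \eqref{eq:moser} shows that $F_t(m)$ is an integral curve
of the time-dependent field $J\xi_{h_t}$.
The fields $\xi_{h_t}$ commute and preserve $J$, so the fields $J\xi_{h_t}$ commute too.
This gives the second formula.

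By density, $h$ determines $F_1$, and hence $\omega_\psi=(F_1^{-1})^*\omega$.
To fix the additive constant, we use the Monge--Amp\`ere energy $\mathcal E$, characterized by
$\mathcal E(0)=0$ and $\frac{d}{dt}\mathcal E(\phi_t)=\int_M\dot\phi_t\,\omega_{\phi_t}^n$.
We have $\mathcal E(\psi)=\int_Mh\,\omega^n$, while
$\mathcal E(\psi+c)=\mathcal E(\psi)+c\int_M\omega^n$ for $c\in\R$.
\end{proof}

The next proposition is the passage from the tangent spaces to the manifold.

\begin{proposition}\label{prop:family}
There is a smooth family $I_t$ $(0\le t\le1)$ of $K$-invariant integrable complex structures on $M$,
compatible with $\omega$, such that
\[
\Lambda(I_t)_m=e^{itA_h(m)}\Lambda(J)_m\quad\text{at every principal point }m.
\]
\end{proposition}

\begin{proof}
We take $J$ as the base point in every tangent space.
A compatible almost complex structure $I$ is then represented by a section $B(I)$ of
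$\operatorname{Hom}(T^{0,1}M,T^{1,0}M)$.
Let $\Phi_s$ be the flow of $X_h$, and set
\[
b_0(s):=B(\Phi_s^*J),\qquad b_1(s):=B(\Phi_s^*J_1)\qquad(s\in\R).
\]

\textit{Step 1: principal points.}
Let $m$ be principal.
If $I$ is $K$-invariant, so is $\Phi_s^*I$, and Lemma \ref{lem:A}\,(a) gives
$(\Phi_s^*I)_m=e^{sA_h}I_me^{-sA_h}$.
By Lemma \ref{lem:path} and the convexity of $A_h$, the holomorphic curve
$e^{zA_h}\Lambda(J)_m$ stays in $\overline{\fD}$ for $z\in\Sigma$.
Its coordinate $\beta_m(z)$ is thus holomorphic near $\Sigma$, and
\[
\|\beta_m\|\le1\ \text{ on }\Sigma,\qquad
\beta_m(s)=b_0(s)_m,\qquad\beta_m(s+i)=b_1(s)_m.
\]

\textit{Step 2: smooth extension.}
For $0<\operatorname{Im}z<1$, define a section on the whole of $M$ by
\begin{equation}\label{eq:cauchy}
\beta(z):=\frac{e^{z^2}}{2\pi i}\left(
\int_\R\frac{e^{-s^2}b_0(s)}{s-z}\,ds-\int_\R\frac{e^{-(s+i)^2}b_1(s)}{s+i-z}\,ds\right).
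\end{equation}
Since $M$ is compact, Gronwall's inequality bounds each derivative of $\Phi_s$ by a function $Ce^{C|s|}$.
By \eqref{eq:cayley}, the same holds for each derivative of $b_0$ and $b_1$ on $\R\times M$.
The two numerators in \eqref{eq:cauchy} are therefore Schwartz functions of $s$
with values in the space of smooth sections.
For such a function $a$, with $\widehat a(\zeta)=\int_\R a(s)e^{-is\zeta}ds$, we have
\[
\frac1{2\pi i}\int_\R\frac{a(s)}{s-z}\,ds=\frac1{2\pi}\int_0^\infty\widehat a(\zeta)e^{iz\zeta}\,d\zeta
\qquad(\operatorname{Im}z>0),
\]
and the right side is smooth up to the real axis.
The lower half-plane is treated in the same way.
Hence $\beta$ extends smoothly to $\Sigma\times M$.
It is $K$-invariant, and holomorphic in $z$ in the interior of $\Sigma$.

\textit{Step 3: positivity and integrability.}
At a principal point, Cauchy's formula for $e^{-z^2}\beta_m(z)$ shows that $\beta(z)_m=\beta_m(z)$.
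By density, $\beta$ is everywhere symmetric, satisfies $\|\beta\|\le1$,
and has boundary values $b_0$ and $b_1$.
For each $p\in M$, the subharmonic function $\|\beta(z)_p\|$ is less than $1$ on $\partial\Sigma$.
By the strong maximum principle, it is less than $1$ on all of $\Sigma$.
So $\beta(z)$ defines a compatible almost complex structure on $M$ for every $z\in\Sigma$.

This structure is integrable if and only if
$\bar\partial\beta(z)+\frac12[\beta(z),\beta(z)]=0$, where $\bar\partial$ is taken on $(M,J)$.
The left side is continuous on $\Sigma$ and holomorphic in the interior.
It vanishes for real $z$, because $\Phi_s^*J$ is integrable.
Hence it vanishes identically.
The structures $I_t$ defined by $\beta(it)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induction}]
We have $I_0=J$.
By Lemmas \ref{lem:ode} and \ref{lem:A}\,(a), the identity $\dot I_t=I_t\,\cL_{X_h}I_t$
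holds at the principal points, and hence everywhere.
As $I_t$ is integrable, it can be written $\dot I_t=\cL_{I_tX_h}I_t$.

Let $e_t$ be the isotopy generated by $-I_tX_h$, which is the gradient of $h$ for $(I_t,\omega)$.
It commutes with $K$, and $\frac d{dt}e_t^*I_t=0$. Thus $e_t^*I_t=J$, and
\[
\frac d{dt}\,e_t^*\omega=e_t^*\bigl(dd^c_{I_t}h\bigr)=dd^c(h\circ e_t).
\]
Put $\gamma_t:=\int_0^th\circ e_r\,dr$.
Then $\omega_{\gamma_t}=e_t^*\omega$ is a K\"ahler form for $J$, so $\gamma_t$ is a smooth path in $\cH^K$.
The isotopy $e_t^{-1}$ is generated by $-\nabla_t\dot\gamma_t$.
It is therefore the Moser isotopy of $\gamma$, and $\dot\gamma_t\circ e_t^{-1}=h$ does not depend on $t$.
Consequently $\gamma$ is a smooth geodesic.
Its integral \eqref{eq:h} equals $h$, so $\gamma_1=\psi$ by Lemma \ref{lem:path}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:visible}]
Lemma \ref{lem:visible} gives \eqref{P}.
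Theorem \ref{thm:linear} then supplies the remaining assumption of Theorem \ref{thm:induction}.
\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

We first outline the argument.
Two non-commuting invariant functions produce a geodesic whose velocity has
a critical point with eigenvalues $\pm\lambda$.
We then perturb the end point to high order.
If the new geodesic were smooth, it would agree with the old one to order at least $\pi/\lambda$.
This is incompatible with \eqref{eq:subharmonic} along an unstable trajectory.

\subsection{Barrier for small potentials}

\begin{lemma}\label{lem:barrier}
There is a $C^3$-open neighborhood $\cU$ of $0$ in the space of K\"ahler potentials such that
every smooth geodesic $\phi$ from $0$ to $\psi\in\cU$ satisfies
\[
t\psi-t(1-t)|d\psi|^2\le\phi_t\le t\psi.
\]
In particular, $\psi-|d\psi|^2\le\dot\phi_0\le\psi$.
\end{lemma}

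\begin{proof}
The upper bound follows from $\ddot\phi\ge0$.
Set $q:=|d\psi|^2$ and $\chi_t:=t\psi-t(1-t)q$.
If $\psi$ is small in $C^3$, then $\omega_{\chi_t}\ge\frac34\omega$ and $|dq|\le\frac15|d\psi|$.
Hence
\[
|d\dot\chi_t|_t^2\le\tfrac43\bigl(\tfrac65\bigr)^2q\le2q=\ddot\chi_t.
\]
So $\chi$ is a subgeodesic, and Lemma \ref{lem:comparison} gives the lower bound.
\end{proof}

\subsection{Hyperbolic critical point}

Suppose that \eqref{P} fails.
We can choose $x,y\in\cA$ and $m\in M$ with $x(m)=y(m)=0$ and $\{x,y\}(m)=1$.
Let $\rho$ denote the distance from $m$. We decompose
\[
T_mM=W_1\oplus W_0,\qquad W_1:=\R X_x(m)+\R X_y(m),\quad W_0:=\ker dx\cap\ker dy.
\]

\begin{lemma}\label{lem:hyperbolic}
The following holds for all sufficiently small $\varepsilon>0$.
Let $\psi\in\cU$ satisfy $\psi=\varepsilon xy+O(\rho^3)$, and let $\phi$ be a smooth geodesic
from $0$ to $\psi$, with Moser isotopy $F_t$ and $h=\dot\phi_0$.
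Then $\phi_t=O(\rho^2)$, $F_t(m)=m$ and $X_h(m)=0$.
The linear part $R$ of $X_h$ at $m$ vanishes on $W_0$, and preserves $W_1$
with eigenvalues $\pm\lambda$, where $0<\lambda<1$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:barrier} gives $\phi_t=O(\rho^2)$.
Then $d\dot\phi_t(m)=0$, so $F_t(m)=m$ and $X_h(m)=0$.
The same lemma shows that the quadratic Taylor term $Q$ of $h$ at $m$ satisfies
\[
|Q-\varepsilon\,dx\,dy|\le C\varepsilon^2(dx^2+dy^2),
\]
where $C$ depends only on $x$ and $y$.
It follows that $Q=a\,dx^2+b\,dx\,dy+c\,dy^2$, with $a$, $c$ and $b-\varepsilon$ of order $\varepsilon^2$.
Hence $R=0$ on $W_0$, and at $m$ we have
\[
RX_x=bX_x+2cX_y,\qquad RX_y=-2aX_x-bX_y.
\]
The eigenvalues on $W_1$ are $\pm\lambda$ with $\lambda=\sqrt{b^2-4ac}=\varepsilon+O(\varepsilon^2)$.
\end{proof}

\subsection{Perturbation of the end point}

Fix a small $\varepsilon$ for which $\psi:=\varepsilon xy$ lies in $\cU$.
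If no smooth geodesic joins $0$ to $\psi$, the theorem holds with this $\psi$.
Otherwise let $\phi$ be that geodesic, and keep the notation of Lemma \ref{lem:hyperbolic}.
Recall that $\phi$ is $K$-invariant, so that $F_t$ commutes with $K$.

Let $e\in W_1$ be an eigenvector of $R$ for $\lambda$.
Since $e\notin W_0$, we can choose $\ell\in\{\pm x,\pm y\}$ with $d\ell(e)>0$.
Let $k$ be the least integer with $k\lambda\ge\pi$. Then $k\ge4$. We set
\[
N:=\begin{cases}k&\text{if }k\lambda=\pi,\\2k&\text{if }k\lambda>\pi,\end{cases}
\qquad\psi':=\psi-\delta\,\ell^N\circ F_1^{-1}\in\cA,
\]
where $\delta>0$ is so small that $\psi'\in\cU$.

Suppose that a smooth geodesic $\phi'$ joins $0$ to $\psi'$.
Lemma \ref{lem:hyperbolic} applies to it, and we mark the corresponding objects with a prime.
Put $w_t:=\phi'_t-\phi_t$ and $v_t:=w_t\circ F_t$.
Then $v$ satisfies \eqref{eq:subharmonic}, and
\begin{equation}\label{eq:boundary}
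v_0=0,\qquad v_1=-\delta\,\ell^N.
\end{equation}

\begin{lemma}\label{lem:order}
We have $v_t=O(\rho^k)$, uniformly in $t$.
\end{lemma}

\begin{proof}
We know that $w_t=O(\rho^2)$.
Assume that $w_t=O(\rho^j)$ for all $t$, where $2\le j<k$.
Let $P_t$ be the Taylor term of degree $j$ of $v_t$ at $m$, a homogeneous polynomial on $T_mM$.
By \eqref{eq:boundary}, $P_0=P_1=0$.
The term of lowest degree in \eqref{eq:subharmonic} gives $(\partial_t^2+R^2)P\ge0$,
where $R$ acts as a linear vector field.
So for each $p\in T_mM$, the function $P_t(e^{sR}p)$ is subharmonic on $\Sigma$ and vanishes on $\partial\Sigma$.
It is $O(e^{j\lambda|s|})$, and $j\lambda<\pi$.
The Phragm\'en--Lindel\"of principle yields $P_t\le0$.
Thus the Taylor term of degree $j$ of $w_t$ is non-positive.

Next, we have $j\lambda'<\pi$.
For $j=2$ this follows from $\lambda'<1$.
For $j\ge3$ we have $h'-h=\dot w_0=O(\rho^3)$, whence $\lambda'=\lambda$.
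We may therefore exchange the roles of $\phi$ and $\phi'$,
and conclude that the same Taylor term is non-negative.
Hence $w_t=O(\rho^{j+1})$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We derive a contradiction from the existence of $\phi'$.
By the unstable manifold theorem, $X_h$ has a trajectory $p(s)$, $s\in\R$, such that
$p(s)=e^{\lambda s}e+o(e^{\lambda s})$ as $s\to-\infty$, in a chart centered at $m$. Define
\[
U(s):=\int_0^1v_t(p(s))\sin\pi t\,dt,\qquad Z(s):=e^{-\pi s}\bigl(U'(s)+\pi U(s)\bigr).
\]
Multiply \eqref{eq:subharmonic} by $\sin\pi t$ and integrate by parts twice in $t$.
In view of \eqref{eq:boundary}, we obtain $U''-\pi^2U\ge\pi\delta\,\ell(p(s))^N$, that is,
\begin{equation}\label{eq:Z}
Z'(s)\ge\pi\delta\,e^{-\pi s}\ell(p(s))^N.
\end{equation}
Both $U$ and $U'$ are bounded, so $Z(s)\to0$ as $s\to+\infty$.
By Lemma \ref{lem:order} and $X_h(m)=0$, both $v$ and $X_hv$ are $O(\rho^k)$. Hence
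\[
Z(s)=O\bigl(e^{(k\lambda-\pi)s}\bigr),\qquad
\ell(p(s))\sim d\ell(e)\,e^{\lambda s}\qquad(s\to-\infty).
\]

If $k\lambda=\pi$, then $Z$ is bounded near $-\infty$,
while the right side of \eqref{eq:Z} has a positive limit there. This is impossible.
If $k\lambda>\pi$, then $Z$ tends to $0$ at both ends.
But $N$ is even, so the right side of \eqref{eq:Z} is non-negative and not identically zero.
This is again impossible.

Thus one of $\psi$ and $\psi'$ is not joined to $0$ by a smooth geodesic.
Choosing first $\varepsilon$ and then $\delta$ small, we can place both of them
in any given $C^\infty$-neighborhood of $0$.
\end{proof}

\section{Corollaries of the proof}\label{sec:cor}

\subsection{Spherical manifolds}

\begin{fact}[\cite{Br,HW}]\label{fact:HW}
Let a connected compact Lie group $K$ act on a compact connected K\"ahler manifold
by holomorphic isometries, with a moment map.
Then \eqref{P} holds if and only if a Borel subgroup of $K_\C$ has an open orbit.
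\end{fact}

\begin{proof}[Proof of Corollary \ref{cor:equivalent}]
Theorems \ref{thm:induction}, \ref{thm:linear} and \ref{thm:converse} show that (i) and (ii) are equivalent.
By \eqref{eq:conormal}, the symplectic complement of a principal orbit is spanned by the vectors $X_f$, $f\in\cA$.
This complement is isotropic exactly when the orbit is coisotropic,
which gives the equivalence of (ii) and (iii).
The last assertion is Fact \ref{fact:HW}.
\end{proof}

\subsection{Flat coordinates}

The next corollary provides a substitute for the symplectic potential of toric geometry.

\begin{corollary}\label{cor:flat}
Assume \eqref{P}, and let $u(\psi)\in\cA$ be the initial velocity of the geodesic from $0$ to $\psi\in\cH^K$.
Then $u$ is an isometry from $\cH^K$ onto a convex subset of $\cA\subset L^2(M,\omega^n)$,
and it maps geodesics to line segments.
\end{corollary}

\begin{proof}
By Section \ref{sec:induction} and the uniqueness of geodesics,
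the integral \eqref{eq:h} equals $u(\psi)$ for every path in $\cH^K$ from $0$ to $\psi$.
Piecewise smooth paths are allowed, since they can be reparametrized smoothly.
Hence $\frac d{dt}u(\phi_t)=h_t$ along any such path.
As $\int_Mh_t^2\,\omega^n=\int_M\dot\phi_t^2\,\omega_{\phi_t}^n$, the map $u$ preserves lengths.
It is injective by Lemma \ref{lem:path}.

Given two elements of $\cH^K$, follow a path from $0$ to the first,
and then the geodesic from the first to the second.
On the latter part, $h_t$ is independent of $t$, so $u$ traces a line segment.
This proves the convexity of the image, and shows that $u$ preserves distances.
\end{proof}

\subsection{Nilpotent orbits}

Let $\mathfrak g$ be a complex simple Lie algebra, $G_\C$ its adjoint group,
and $\mathcal O_X$ the orbit of a non-zero nilpotent element $X$.
An $\mathfrak{sl}_2$-triple containing $X$ defines a grading $\mathfrak g=\bigoplus_j\mathfrak g(j)$.
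The \textit{height} of $\mathcal O_X$ is the largest $j$ with $\mathfrak g(j)\ne0$.
Let $Q_\C$ be the parabolic subgroup with Lie algebra $\bigoplus_{j\ge0}\mathfrak g(j)$,
and put $\fn:=\bigoplus_{j\ge2}\mathfrak g(j)$.
We choose a compact real form $G_u$ adapted to the grading, and set $L_u:=G_u\cap Q_\C$.
The projective manifold
\[
M_X:=G_\C\times_{Q_\C}\mathbb P(\fn\oplus\C)
\]
contains $\mathcal O_X$ as a dense orbit,
because $Q_\C\cdot X$ is open in $\fn$ and the centralizer of $X$ lies in $Q_\C$.

\begin{fact}[\cite{Pa}, {\cite[Section 3]{Sa}}]\label{fact:sasaki}
The orbit $\mathcal O_X$ is spherical if and only if its height is at most three.
In that case there are a conjugation $\sigma$ of $\mathfrak g$ with respect to a split real form,
preserving $G_u$ and every $\mathfrak g(j)$,
and a real subspace $S_0\subset\fn$ fixed pointwise by $\sigma$, such that $\fn=L_u\cdot S_0$.
\end{fact}

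\begin{corollary}\label{cor:nilpotent}
Let $\omega$ be a $G_u$-invariant K\"ahler form on $M_X$.
Then \eqref{G} holds for $K=G_u$ if and only if the height of $\mathcal O_X$ is at most three.
\end{corollary}

\begin{proof}
The action is Hamiltonian, since $G_u$ is semisimple.
If \eqref{G} holds, then $\mathcal O_X$ is spherical by Corollary \ref{cor:equivalent},
and its height is at most three.

Conversely, take $\sigma$ and $S_0$ as in Fact \ref{fact:sasaki},
and let $\widetilde\sigma$ be the corresponding involution of $G_\C$.
The formula $[g,v]\mapsto[\widetilde\sigma(g),\sigma(v)]$ defines an anti-holomorphic involution of $M_X$.
It satisfies \eqref{V} and \eqref{C} with $D=G_u\times_{L_u}\fn$ and $S=S_0$.
The space $H^2(M_X,\R)$ is spanned by the divisor at infinity and
the pull-backs of the Schubert divisors of $G_\C/Q_\C$, taken for a $\widetilde\sigma$-stable Borel subgroup.
All these divisors are stable under the involution, which therefore acts on $H^2(M_X,\R)$ by $-1$.
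Now Theorem \ref{thm:visible} applies.
\end{proof}

\begin{rem}
These examples already go beyond the horosymmetric varieties of \cite{De}.
For the eight-dimensional orbit in type $G_2$, which has height three,
the isotropy group is not reductive and its maximal unipotent subgroups have dimension four.
The unipotent radical of a proper parabolic subgroup of $G_2$ has dimension at least five.
Hence this orbit is not parabolically induced from a symmetric space.
\end{rem}

\end{document}
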